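\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand\ev{\operatorname{ev}}
\newcommand\rk{\operatorname{rank}}
\newcommand\eps{\varepsilon}
\newcommand\GM{\nabla_{\mathrm{GM}}}

\begin{document}

\title{Cyclic complexes of Rieffel's deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


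\begin{abstract}
Let $\A$ be a complete locally convex algebra with commuting derivations $\delta_1,\dots,\delta_d$, and let $J$ be a complex skew-symmetric matrix. Assuming only that the twist defining Rieffel's deformation $\A_J$ exists on $\A\otimes\A$, we construct an explicit homotopy equivalence between the periodic cyclic complexes of $\A_J$ and $\A$. It integrates the Gauss-Manin connection and changes the dimension of a cohomology class by at most the rank of $J$, which is optimal. The result covers all polynomially bounded actions of $\R^d$ with $J$ real, and all holomorphic actions of $\CC^d$ of order at most two. For every larger order we construct a smooth family of products that solves the deformation equation and has nonconstant periodic cyclic cohomology.
\end{abstract}

\maketitle

\bigskip

\section*{Introduction}

The purpose of this note is to find out what is needed for periodic cyclic cohomology to be invariant under Rieffel's deformation~\cite{Ri}, and how much of cyclic cohomology is preserved along with it. Invariance for the noncommutative tori is due to Connes~\cite{C} and Nest~\cite{Nest}. Neshveyev~\cite{N} proved it for smooth isometric actions of $V=\R^d$ on Fr\'echet algebras, by constructing an isomorphism $V\ltimes\A_J\cong V\ltimes\A$ and applying the theorem of Elliott, Natsume and Nest~\cite{ENN}. For smooth subalgebras of C$^*$-algebras, Chakraborty, Tang and Yao~\cite{CTY} obtained a version that is equivariant under finite groups. Another line of work starts from Getzler's Gauss-Manin connection~\cite{Ge}. It has been integrated for the noncommutative tori by Yashinski~\cite{Yas1}, and its monodromy has been computed for algebras graded by discrete groups~\cite{Yam,CY} and, for actions of vector groups, on invariant cocycles~\cite{Yam}.

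In terms of the generators $\delta_j$ of the action, Rieffel's product is the original one composed with the twist $e^P$, where $P=\frac{i}{2\pi}\sum J_{jk}\delta_j\otimes\delta_k$. Our main result, Theorem~\ref{tmain}, is that the periodic cyclic complexes of $\A_J$ and $\A$ are homotopy equivalent as soon as $P$ generates a one-parameter group. The algebra need not be metrizable, $J$ may be complex, and the derivations need not come from a group action, isometric or otherwise. The idea is to realize both complexes as the tensor product of one equivariant cyclic complex with a Koszul complex. The two Koszul differentials are conjugate by a polynomial in $J$.

The equivalence is given by a finite formula, and this yields new information for isometric actions too. With $r=\rk J$, we get maps
$$
HC^n(\A)\to HC^{n+r}(\A_J)\to HC^{n+2r}(\A)
$$
whose composition is the power $S^r$ of the periodicity operator, and no smaller shift is possible in general. We also show that the Gauss-Manin connection of the family $\A_{tJ}$ is always integrable and that our equivalence is its parallel transport.

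In the last part of the note we ask whether the one remaining assumption can be dropped. The products $m_t$ of the algebras $\A_{tJ}$ satisfy $\dot m_t=m_tP$, and this equation makes sense without the twist. For holomorphic actions of growth $e^{|z|^\rho}$ the answer is sharp: periodic cyclic cohomology is constant along all smooth families of invariant products solving the equation if and only if $\rho\le2$.

\bigskip

\section{Locally convex algebras}

All locally convex spaces are complete and Hausdorff, all linear maps are continuous, and $\otimes$ is the completed projective tensor product. Algebras have jointly continuous products and need not be unital. A family of maps $U_t\colon E\to E'$ is \emph{smooth} if it defines a continuous map $E\to C^\infty(\R;E')$. Compositions and tensor products of smooth families are smooth.

We call an operator $X$ on $E$ \emph{integrable} if there is a smooth family $e^{tX}$, $t\in\R$, that commutes with $X$, equals $1$ at $t=0$ and has derivative $Xe^{tX}$. If $X$ and $X'$ are integrable, then differentiation of $e^{(t-s)X'}Ue^{sX}$ in $s$ shows that
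\begin{equation}\label{eint}
UX=X'U\ \ \text{implies}\ \ Ue^{tX}=e^{tX'}U.
\end{equation}
It follows that $e^{tX}$ is unique, that a sum of commuting integrable operators is integrable, with $e^{t(X+Y)}=e^{tX}e^{tY}$, and that $e^{tX}$ is a one-parameter group.

Let $\A$ be an algebra with product $m$ and commuting derivations $\delta_1,\dots,\delta_d$, and let $J$ be a complex skew-symmetric $d\times d$ matrix. Put
$$
\theta=\frac{i}{2\pi}J,\qquad P=\sum_{j,k}\theta_{jk}\,\delta_j\otimes\delta_k.
$$
Except in Section~\ref{sfast}, \emph{we assume that $P$ is integrable on $\A\otimes\A$}. Put $m_t=me^{tP}$. In the leg numbering notation we have $P(m\otimes1)=(m\otimes1)(P_{13}+P_{23})$, and similarly for $1\otimes m$, so by~\eqref{eint}
$$
m_t(m_t\otimes1)=m(m\otimes1)e^{t(P_{12}+P_{13}+P_{23})}=m_t(1\otimes m_t).
$$
We denote the algebra $(\A,m_t)$ by $\A_{tJ}$. The $\delta_j$ are derivations of $\A_{tJ}$, again by \eqref{eint}.

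\begin{example}\label{expol}
Let $J$ be real and let the $\delta_j$ generate a smooth action $\alpha$ of $V=\R^d$. Suppose it is polynomially bounded: for every continuous seminorm $p$ there are a continuous seminorm $q$ and a number $N$ with $p(\alpha_x(a))\le(1+|x|)^Nq(a)$. Then $P$ is integrable, and
$$
e^{tP}=\int_{V\times V}(\alpha_{tJx}\otimes\alpha_y)\,e(x\cdot y)\,dx\,dy,\qquad e(u)=e^{2\pi iu}.
$$
Indeed, for a given seminorm all $(x,y)$-derivatives of $\alpha_{tJx}\otimes\alpha_y$ have the same order of growth, and this remains true after any fixed number of differentiations in $t$. Hence the oscillatory integral exists~\cite{LW} and defines a smooth family, equal to $1$ at $t=0$. Its derivative contains the factor $\sum J_{jk}x_k\delta_j\otimes1$, which integration by parts in $y_k$ turns into $P$. Thus $\A_J$ is the deformation of Lechner and Waldmann~\cite{LW}, and for isometric actions on Fr\'echet algebras it is that of Rieffel.
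\ee
\end{example}

\begin{example}\label{exhol}
Let the $\delta_j$ generate an action $\alpha$ of $V=\CC^d$ with holomorphic orbit maps. We say that it has \emph{order at most $\rho$} if for every continuous seminorm $p$ there is a continuous seminorm $q$ with
$$
p(\alpha_z(a))\le e^{|z|^\rho}q(a).
$$
Suppose $\rho\le2$. Since $\alpha_z=\alpha_{z/n}^n$, we can replace $|z|^\rho$ by $\eps|z|^2$ for any $\eps>0$. Then $P$ is integrable for every complex $J$, with
$$
e^{tP}=\pi^{-d}\int_{\CC^d}(\alpha_{t\theta\bar z}\otimes\alpha_z)\,e^{-|z|^2}dz.
$$
This follows from the mean value property and integration by parts, since $\bar z_ke^{-|z|^2}=-\partial_{z_k}e^{-|z|^2}$. Convergence of the Moyal product under conditions of this type is known, see \cite{OMMY,EHW}.

Such actions are abundant. For any strongly continuous action of $\R^d$ on a Banach algebra, the entire vectors $a$ such that $\sup_ze^{-\eps|z|^2}\|\alpha_z(a)\|<\infty$ for all $\eps>0$ form a Fr\'echet algebra with an action of order at most $2$. It is dense, as one sees by averaging against dilates of the Fourier transform of $\exp(-\sum x_j^4)$.
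\ee
\end{example}

There need not be any group action. For instance, let $\BB$ be an algebra of countable dimension with an arbitrary derivation $\delta_2$, and give $\A=\BB[x]$ the finest locally convex topology and the derivation $\delta_1=d/dx$. Then $P$ is locally nilpotent, hence integrable.

\smallskip

In both examples the crossed product theorem \cite[Theorem~1.1]{N} remains true. Let $\E$ be the Schwartz space $S(V;\A)$ in the first case. In the second case let it be the space of entire functions $f\colon V\to\A$ for which all the seminorms $\sup_ze^{-\eps|z|^2}p(f(z))$ are finite. With the pointwise product $\mu$ and the action of $V\times V$ by translations and by $\alpha$, the algebra $\E$ is of the same type as $\A$. We have not used skew-symmetry so far, so $R=\frac i{2\pi}\sum_k\partial_k\otimes\delta_k$ is integrable and $\mu e^R$ is an associative product on $\E$. Denote the resulting algebra by $V\ltimes\A$. In the first case it is the Fourier transform of the usual smooth crossed product, since
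$$
\mu e^R(\hat f\otimes\hat g)(z)=\int\hat f(z+x)\alpha_y(\hat g(z))e(x\cdot y)\,dx\,dy=\int f(y)\alpha_y(\hat g(z))e(-z\cdot y)\,dy.
$$
In the second case it is a completion of the crossed product by the Lie algebra of $V$.

\begin{proposition}
In Examples~\ref{expol} and~\ref{exhol}, the formula $(\Theta_Jf)(z)=\alpha_{Jz}(f(z))$ defines an isomorphism $V\ltimes\A_J\cong V\ltimes\A$.
\end{proposition}

\bp The growth conditions show that $\Theta_J$ is an automorphism of $(\E,\mu)$ with inverse $\Theta_{-J}$. As $\partial_k\Theta_J=\Theta_J(\partial_k+\sum_jJ_{jk}\delta_j)$, we have $R(\Theta_J\otimes\Theta_J)=(\Theta_J\otimes\Theta_J)(R+P)$. Hence $\mu e^R(\Theta_J\otimes\Theta_J)=\Theta_J\mu e^Pe^R$ by \eqref{eint}, and $\mu e^Pe^R$ is the product of $V\ltimes\A_J$.
\ep

Up to the Fourier transform, $\Theta_J$ is the map introduced in~\cite{N}. We know of no analogue of the theorem of \cite{ENN} in the setting of Example~\ref{exhol}, so from now on we work directly with cyclic chains.

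\bigskip

\section{Cyclic complexes}

Put $X_n=\A^{\otimes(n+1)}$ for $n\ge0$, with legs numbered $0,\dots,n$, and $X_{-1}=0$. Let $\tau$ be the operator that moves the last factor to the front, let $d_i$ multiply the factors $i$ and $i+1$ for $i<n$, and let $d_n=d_0\tau$. On $X_n$ put
$$
\lambda=(-1)^n\tau,\quad N=\sum_{i=0}^n\lambda^i,\quad \beta=\sum_{i=0}^n(-1)^id_i,\quad \beta'=\sum_{i=0}^{n-1}(-1)^id_i.
$$
The periodic cyclic complex is $CP(\A)=\prod_{n\ge0}(X_n\oplus X_{n-1})$, with the $n$th factor in degree $n$ and with differential $b+B$, where
\begin{equation}\label{ebB}
b=\begin{pmatrix}\beta&1-\lambda\\0&-\beta'\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\N&0\end{pmatrix}.
\end{equation}
Its homology is $HP_*(\A)$, and the cohomology of its continuous dual is $HP^*(\A)$. The group $HC^n(\A)$ consists of the cocycles with components in degrees $n,n-2,\dots$ modulo the coboundaries of cochains with components in degrees $n-1,n-3,\dots$, and $S\colon HC^n\to HC^{n+2}$ is induced by inclusion. All commutators below are graded.

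We now introduce formal variables $h=(h_1,\dots,h_d)$ and consider the spaces
$$
Y_n=C^\infty(\R;X_n)[[h]]
$$
with the product topology. Write $t$ for the coordinate on $\R$, and in this section put $\partial_k=\partial/\partial h_k$. Let $\delta_k^{(i)}$ be $\delta_k$ acting on the $i$th leg, and put
$$
L_k=\sum_{i=0}^n\delta_k^{(i)},\qquad v_k=2\sum_j\theta_{jk}L_j,\qquad P_{(n)}=\sum_{0\le i<l\le n}P_{il}.
$$
These operators commute, $P_{(n)}$ is integrable, and $v\cdot L=\sum_kv_kL_k=0$ by skew-symmetry.

On $Y_n$ define $d_i$ for $i<n$ using the product $m_t$ at the point $t$, and put
$$
\tau(a_0\otimes\dots\otimes a_n)=e^{h\cdot\delta}(a_n)\otimes a_0\otimes\dots\otimes a_{n-1},\qquad d_n=d_0\tau.
$$
Since $e^{h\cdot\delta}$ is an automorphism of $\A_{tJ}[[h]]$, we still have $\beta^2=\beta'^2=0$ and $(-1)^id_i=\lambda^id_0\lambda^{-i}$ for $0\le i\le n$. Together with $(-1)^nd_n=d_0\lambda$ this gives $\beta(1-\lambda)=(1-\lambda)\beta'$ and $N\beta=\beta'N$. On the other hand, now $(1-\lambda)N=1-\tau^{n+1}=1-e^{h\cdot L}$. Therefore the operators \eqref{ebB} satisfy the relations of a paracyclic module~\cite{GJ},
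\begin{equation}\label{ecurv}
b^2=B^2=0,\qquad bB+Bb=1-e^{h\cdot L}.
\end{equation}

Consider the following operators on $Y_n$, where $s\in\R$:
$$
\nabla=\partial_t+P_{(n)}+v\cdot\partial,\qquad g^s_k=h_k-(t-s)v_k,\qquad \varphi=\sum_{l\ge0}\frac{(h\cdot L)^l}{(l+1)!}.
$$
The operator $\varphi$ is invertible. The operators $L_k$, $g^s_k$ and $\varphi$ commute with each other, with $\tau$ and with all $d_i$.

\begin{lemma}\label{lflat}
The operators $d_i$, $\tau$, $L_k$, $g^s_k$ and $\varphi$ commute with $\nabla$.
\end{lemma}

\bp For $i<n$, the equation $\dot m_t=m_tP$ and the Leibniz rule give
$$
\partial_td_i=d_i(\partial_t+P_{i,i+1}),\qquad P_{(n-1)}d_i=d_i(P_{(n)}-P_{i,i+1}),
$$
and $d_i$ commutes with $v\cdot\partial$. By skew-symmetry, $P_{ni}=-P_{in}$ and $2\sum_{i<n}P_{in}=v\cdot\delta^{(n)}$. Hence
$$
P_{(n)}\tau=\tau(P_{(n)}-v\cdot\delta^{(n)}),\qquad\text{while}\qquad (v\cdot\partial)\tau=\tau(v\cdot\partial+v\cdot\delta^{(n)}).
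$$
This proves the claim for $\tau$, and so for $d_n$. Finally, $[\nabla,L_k]=0$, $[\nabla,g^s_k]=v_k-v_k=0$ and $[\nabla,h\cdot L]=v\cdot L=0$.
\ep

Let $M_n\subset Y_n$ be the kernel of $\nabla$. Let $\Lambda$ be the exterior algebra of $\CC^d$, and denote by $\eps_k$ and $\iota_k$ the standard operators of exterior multiplication and contraction, so that $[\eps_j,\iota_k]$ is $1$ for $j=k$ and $0$ otherwise. Form the graded tensor product
$$
K=\Lambda\otimes\prod_{n\ge0}(M_n\oplus M_{n-1}),
$$
on which $\eps_k$ and $\iota_k$ anticommute with $b$ and $B$. By degree on $K$ we mean the total degree, unless we speak of the exterior one. By Lemma~\ref{lflat} we can define on $K$ the operators
$$
D_s=b+\varphi^{-1}B+L\cdot\eps+g^s\cdot\iota.
$$
They are differentials, since by \eqref{ecurv} we have $D_s^2=-h\cdot L+g^s\cdot L=0$.

The key point is that these differentials are all conjugate. Put
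$$
Q=\sum_{j,k}\theta_{jk}\iota_j\iota_k.
$$
Then $[D_0,Q]=[L\cdot\eps,Q]=v\cdot\iota$, which commutes with $Q$. Since $D_s=D_0+s\,v\cdot\iota$, we get
\begin{equation}\label{econj}
D_0e^{sQ}=e^{sQ}D_s.
\end{equation}
The exponential is a finite sum, as $Q^l=0$ for $2l>\rk J$.

Define $\pi_s\colon K\to CP(\A_{sJ})$ by taking the component of exterior degree zero and setting $t=s$, $h=0$. This is a chain map for $D_s$, because $\pi_s\eps_k=0$ and $\pi_sg^s_k=0$. Let us say that a map has \emph{degree at least $l$} if it is a finite sum of homogeneous maps of degrees $\ge l$.

\begin{lemma}\label{lkoszul}
There are an even chain map $i_s\colon CP(\A_{sJ})\to(K,D_s)$ of degree at least $0$ and an odd operator $k_s$ on $K$ of degree at least $1$, both smooth in $s$, such that $\pi_si_s=1$ and $1-i_s\pi_s=[D_s,k_s]$.
\end{lemma}

\bp We fix $s$ and mostly omit it from the notation. The formula $(j\omega)(t,h)=e^{(s-t)P_{(n)}}\omega$ for $\omega\in X_n$ defines a linear section $j$ of $\pi$. For $0\le c\le1$ and $f\in M_n$ put
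$$
(U_cf)(t,h)=e^{(c-1)(t-s)P_{(n)}}f(s+c(t-s),ch).
$$
In terms of $\tilde f=e^{tP_{(n)}}f$, the equation $\nabla f=0$ reads $\partial_t\tilde f=-v\cdot\partial\tilde f$, and $U_c$ is the dilation with center $(s,0)$. It follows that $U_c$ preserves $M_n$, and that on this space
$$
U_1=1,\quad U_0=j\pi,\quad U_cg_k=cg_kU_c,\quad c\,\frac{d}{dc}U_c=U_c\,(g\cdot\partial).
$$
The operators $\partial_k$ also preserve $M_n$. In exterior degree $l$ put
$$
H=\int_0^1c^l\,U_c\,(\eps\cdot\partial)\,dc.
$$
In this degree we have $[g\cdot\iota,\eps\cdot\partial]=g\cdot\partial+l$, and therefore
$$
[g\cdot\iota,H]=\int_0^1c^{l-1}U_c(g\cdot\partial+l)\,dc=\int_0^1\frac d{dc}(c^lU_c)\,dc=1-j\pi.
$$

The operators $H$ and $G=[b+\varphi^{-1}B+L\cdot\eps,H]$ raise the exterior degree. Hence they take values in $\ker\pi$, and $G^{d+1}=0$. On the subcomplex $\ker\pi$ we have $[D,H]=1+G$, so $G$ commutes with $D$ there, and
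$$
H'=H(1-G+\dots+(-G)^d)\ \ \text{satisfies}\ \ [D,H']=1\ \ \text{on}\ \ \ker\pi.
$$
The map $w=Dj-j(b+B)$ takes values in $\ker\pi$ and satisfies $Dw=-w(b+B)$. Consequently $i=j-H'w$ is a chain map with $\pi i=1$. Then $1-i\pi$ is a chain map into $\ker\pi$, so it equals $[D,k]$ for $k=H'(1-i\pi)$.

The map $H$ has degree $1$, the components of $G$ have degrees $0$ and $2$, and those of $w$ have degrees $\pm1$. This gives the bounds on the degrees. Smoothness in $s$ follows from that of $j$, $\pi$, $H$ and $D$.
\ep

Define
$$
\Phi_s=\pi_0e^{sQ}i_s\colon CP(\A_{sJ})\to CP(\A),\qquad \Psi_s=\pi_se^{-sQ}i_0\colon CP(\A)\to CP(\A_{sJ}).
$$

\begin{theorem}\label{tmain}
Let $\A$ be a complete locally convex algebra with commuting derivations $\delta_1,\dots,\delta_d$, and let $J$ be a complex skew-symmetric matrix of rank $r$ such that $P$ is integrable. Then $\Phi_s$ and $\Psi_s$ are even chain maps of degree at least $-r$, inverse to each other up to homotopies of degree at least $1-2r$. The maps and the homotopies are smooth in $s$ and natural for homomorphisms commuting with the derivations. In particular,
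$$
HP_*(\A_J)\cong HP_*(\A)\qquad\text{and}\qquad HP^*(\A_J)\cong HP^*(\A).
$$
\end{theorem}

\bp By \eqref{econj} and Lemma~\ref{lkoszul}, both maps are chain maps, and
\begin{align*}
1-\Psi_s\Phi_s&=[b+B,\pi_se^{-sQ}k_0e^{sQ}i_s],\\
1-\Phi_s\Psi_s&=[b+B,\pi_0e^{sQ}k_se^{-sQ}i_0].
\end{align*}
The operators $e^{\pm sQ}$ have degree at least $-r$, which gives the bounds. Every map in the construction is natural by \eqref{eint}.
\ep

Several ingredients of this proof have appeared before. Twisting $\tau$ by a variable group element is the basis of equivariant cyclic homology, see e.g.~\cite{BG}. The operator $\partial_t+P_{(n)}$ is the connection that Yashinski~\cite{Yas1} uses on the invariant cyclic complex, where $L=0$. The operator $L\cdot\eps+g^s\cdot\iota$ is a Koszul matrix factorization of $h\cdot L$, of the kind that occurs in Kn\"orrer periodicity~\cite{Kn}.

\smallskip

Define the \emph{dimension} of a nonzero class in $HP^0$ or $HP^1$ as the least $n$ such that the class comes from $HC^n$. Composing cochains with the maps and homotopies of the theorem, we obtain the following.

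\begin{corollary}
The maps $\Phi_1$ and $\Psi_1$ induce maps $HC^n(\A)\to HC^{n+r}(\A_J)$ and $HC^n(\A_J)\to HC^{n+r}(\A)$ that commute with $S$ and whose compositions, in either order, equal $S^r$. Hence the isomorphism $HP^*(\A)\cong HP^*(\A_J)$ changes dimensions by at most $r=\rk J$.
\end{corollary}

This bound cannot be improved for any real $J$, even for isometric actions and even if other isomorphisms are allowed.

\begin{example}
Let $J\ne0$ be real and $W=J\R^d$, so that $\dim W=r$. Let $\A=S(W)$ with the pointwise product, and let $\R^d$ act by translations through the orthogonal projection onto $W$. The Weyl calculus identifies $\A_J$ with the algebra of operators on $L^2(\R^{r/2})$ with Schwartz kernels. The operator trace pairs nontrivially with a rank one projection, so it defines a nonzero class of dimension $0$.

On the other hand, $HP^*(\A)$ is one-dimensional by~\cite{ENN}. Consider the cocycle $\int_Wa_0\,da_1\cdots da_r$. A smooth degree one map $W\cup\{\infty\}\to S^r$ that is constant near $\infty$ defines a homomorphism from $C^\infty(S^r)$ into the unitization of $\A$. It pulls the canonical extension of our cocycle back to the fundamental class of the sphere, which has dimension $r$ by Connes' computation of the cyclic cohomology of compact manifolds~\cite{C}. Thus every nonzero class in $HP^*(\A)$ has dimension $r$.
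\ee
\end{example}

\bigskip

\section{The Gauss-Manin connection}

To a Hochschild cochain $c$ of an algebra with values in itself one associates natural operators $\mathcal L_c$ and $I_c$ on $CP$ that satisfy the Cartan homotopy formula
$$
[b+B,I_c]=\mathcal L_c-I_{\partial c},
$$
see \cite{Ge}, and \cite[Section~2]{Yas2} for locally convex algebras and for our conventions. For a $1$-cochain, $\mathcal L_c$ is the extension of $c$ to tensors by the Leibniz rule, and $(\partial c)(a,a')=c(a)a'+ac(a')-c(aa')$.

Let $\mathcal C$ be the space $C^\infty(\R;CP(\A))$, equipped at the point $t$ with the differential of $CP(\A_{tJ})$. The Gauss-Manin connection is the chain map $\GM=d/dt+I_{\dot m_t}$ on $\mathcal C$. Let $\Gamma$ be the space $C^\infty(\R;\A)$, equipped at the point $t$ with the product $m_t$. We write $\ev_t$ for the evaluation homomorphism $\Gamma\to\A_{tJ}$ and for the chain map it induces. As observed in~\cite{Yam}, the Cartan formula for the $1$-cochain $d/dt$ on $\Gamma$, whose coboundary is $-\dot m_t$, gives
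\begin{equation}\label{ecartan}
\GM(\ev_t\omega)=\ev_t[b+B,I_{d/dt}]\omega\ \ \text{for}\ \ \omega\in CP(\Gamma).
\end{equation}
For a constant family, integration of \eqref{ecartan} shows that smoothly homotopic homomorphisms induce homotopic chain maps. In particular, for the algebra $\BB=C^\infty(\R;\A)$ with the undeformed product, the maps $\ev_t\colon CP(\BB)\to CP(\A)$ are mutually homotopic homotopy equivalences.

\begin{theorem}
The maps $\ev_t\colon CP(\Gamma)\to CP(\A_{tJ})$ are homotopy equivalences, and $\Phi_t\ev_t$ is homotopic to $\ev_0$. The family $(\Phi_t)_t$ defines a $C^\infty(\R)$-linear homotopy equivalence $\Phi\colon\mathcal C\to C^\infty(\R;CP(\A))$ that intertwines $\GM$ with $d/dt$ up to homotopy.
\end{theorem}

\bp We apply Theorem~\ref{tmain} to $\BB$ in two ways. Denote the coordinate on $\R$ by $u$, so that $\BB\otimes\BB$ consists of smooth functions of $(u_1,u_2)$.

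First, take the $2d$ derivations $\delta_j$, $u\delta_j$ and the skew-symmetric matrix $\frac12\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$. The corresponding operator $\frac12(u_1+u_2)P$ is integrable, and the deformed algebra is $\Gamma$. Evaluation at $t$ intertwines our derivations with the derivations $\delta_j$, $t\delta_j$ of $\A$, for which the deformed algebra is $\A_{tJ}$. By naturality, $\ev_t$ is a homotopy equivalence for $\Gamma$ because it is one for $\BB$.

Second, take the $d$ derivations $u\delta_j$ and the matrix $J$. The operator $u_1u_2P$ is again integrable; denote the resulting chain maps by $\Phi^\BB_s$. Naturality gives $\ev_1\Phi_s^\BB=\Phi_s\ev_1$. It also gives $\ev_0\Phi^\BB_s=\ev_0$, since for zero derivations the section $j$ is already a chain map, and so $\Phi_s=1$. The formula $(\gamma_sf)(u)=f(su^2)$ defines a smooth family of homomorphisms $\Gamma\to\BB_{sJ}$, and
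$$
\Phi_s\ev_s=\Phi_s\ev_1\gamma_s=\ev_1\Phi^\BB_s\gamma_s\simeq\ev_0\Phi^\BB_s\gamma_s=\ev_0
$$
by a homotopy that is smooth in $s$.

By the smoothness statement in Theorem~\ref{tmain}, $\Phi$ is a $C^\infty(\R)$-linear homotopy equivalence. Let $\eta\colon CP(\A)\to CP(\Gamma)$ be a homotopy inverse of $\ev_0$. By the previous paragraph, the family $F=(\ev_t\eta)_t$ is a homotopy inverse of $\Phi$. By \eqref{ecartan}, the family $\ev_tI_{d/dt}\,\eta$ is a homotopy between $\GM F$ and $F\frac d{dt}$. This proves the last claim.
\ep

If $f\in C^\infty(\R;CP(\A))$ is a cycle and $df/dt$ is a boundary, then by integration $f$ is homologous to the constant $f(0)$. Hence every class in $HP_*(\A_{sJ})$ is the value at $s$ of a unique flat homology class of $\mathcal C$, and $\Phi_s$ is the parallel transport from $s$ to $0$. In particular, for a smooth family of idempotents $p_t$ in matrices over $\A_{tJ}$, the map $\Phi_s$ carries the Chern character of $p_s$ to that of $p_0$.

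\bigskip

\section{Actions of fast growth}\label{sfast}

We now drop the assumption that $P$ is integrable. Fix any compact interval $\I\supset[0,1]$. Let $\A$ be a locally convex space with a holomorphic action $\alpha$ of $\CC^d$ with generators $\delta_j$. By a \emph{Moyal family} we mean a smooth family of $\alpha$-invariant associative products $m_t$ on $\A$, $t\in\I$, such that $\dot m_t=m_tP$.

\begin{theorem}\label{tsharp}
Let $J\ne0$ and $\rho>0$. If $\rho\le2$, then periodic cyclic cohomology is constant along every Moyal family for an action of order at most $\rho$. If $\rho>2$, then there are a Fr\'echet space $\A$, an action of order at most $\rho$ on it and a Moyal family such that
$$
HP^*(\A,m_0)=0\qquad\text{and}\qquad HP^0(\A,m_1)\ne0.
$$
\end{theorem}

The counterexample is modeled on Tychonoff's nonuniqueness for the heat equation. The difficulty is to make such solutions compatible with associativity, and for this we need an extension lemma. We may assume that $d=2$, since we can renumber the coordinates so that $J_{12}\ne0$ and let the other coordinates act trivially. Given $\rho>2$, fix $\sigma\in(1/2,1)$ and $\rho'$ such that $1/(1-\sigma)<\rho'<\rho$.

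Let $T$ be a planar binary rooted tree with $n$ leaves. Attach a variable $t_v\in\I$ to each of its $n-1$ inner vertices, and a variable $x_i\in\CC^2$, with dual variable $\xi_i$, to each leaf. Put
$$
z_v(\xi)=\theta_{12}\det(\xi_v',\xi_v''),
$$
where $\xi'_v$ and $\xi''_v$ are the sums of the $\xi_i$ over the leaves of the left and of the right branch at $v$. Let $Z\subset\I^{n-1}$ be a finite union of compact convex polytopes. Call a function $\psi(t,x)$ on $Z\times\CC^{2n}$ \emph{admissible} if it is entire in $x$, satisfies
\begin{equation}\label{egrowth}
|\partial_x^\mu\psi(t,0)|\le C^{|\mu|+1}|\mu|!^\sigma
\end{equation}
for some $C$ and all $t$ and $\mu$, and over each of the polytopes is smooth and satisfies
\begin{equation}\label{eschr}
d_t\psi=\sum_vz_v(\partial_x)\psi\,dt_v
\end{equation}
in the directions tangent to that polytope. The cube $\I^{n-1}$ is regarded as a single polytope.

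We will use the Whitney extension theorem for Gevrey classes~\cite{Br,CC} in the following form. For a compact set $Z$ in a Euclidean space, $s>1$ and $C>0$, there is $C'$ with this property: if continuous functions $u_\nu$ on $Z$, indexed by multi-indices, satisfy
\begin{equation}\label{ewhitney}
\Big|u_\nu(t')-\sum_{|\eta|<l}u_{\nu+\eta}(t)\frac{(t'-t)^\eta}{\eta!}\Big|\le C^{|\nu|+l+1}(|\nu|+l)!^s\,\frac{|t'-t|^l}{l!}
\end{equation}
for all $\nu$, $l\ge0$ and $t,t'\in Z$, then there is a smooth function $u$ on the whole space with $\partial^\nu u=u_\nu$ on $Z$ and $|\partial^\nu u|\le C'^{\,|\nu|+1}|\nu|!^s$ everywhere.

\begin{lemma}\label{lext}
Every admissible function on $Z\times\CC^{2n}$ extends to an admissible function on $\I^{n-1}\times\CC^{2n}$.
\end{lemma}

\bp Consider the common zero set of the $z_v$ and its map to $\CC^2$ given by $\sum\xi_i$. We claim that the fibers over nonzero points have dimension at most $n-1$ and the fiber over zero has dimension at most $n$. This is clear for $n=1$. For $n>1$, the equation at the root says that $\xi'$ and $\xi''$ are collinear, and we apply induction to the two branches. Over a nonzero point the pairs $(\xi',\xi'')$ form a line. The pairs with both entries nonzero contribute dimension at most $1+(n-2)$, and the two other pairs at most $n-1$. Over zero we have $\xi''=-\xi'$, and we get at most $2+(n-2)$ for $\xi'\neq0$ and at most $n$ for $\xi'=0$. This proves the claim.

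The zero set is thus a cone of dimension at most $n+1$. Hence the $z_v$ and $n+1$ generic linear forms $\ell$ form a homogeneous system of parameters. As $\CC[\xi]$ is Cohen-Macaulay, it is a free module over $\CC[z,\ell]$ with a finite homogeneous basis $(f_i)$. So $\CC[\xi]$ has two linear bases, $(\xi^\mu)$ and $(z^\nu\ell^\kappa f_i)$. Multiplication by a coordinate is bounded for the $\ell^1$-norm attached to either basis, because in the second one it is given by a finite matrix over $\CC[z,\ell]$. Therefore in degree $N$ the two norms agree up to a factor $C^{N+1}$. Here and below $C$ denotes a constant that may change from line to line.

Put $\omega_t(f)=(f(\partial_x)\psi)(t,0)$. Since $(2a+b)!$ and $a!^2b!$ agree up to exponential factors, \eqref{egrowth} is equivalent to
\begin{equation}\label{egrowth2}
|\omega_t(z^\nu\ell^\kappa f_i)|\le C^{|\nu|+1}|\nu|!^{2\sigma}\cdot C^{|\kappa|}|\kappa|!^\sigma.
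\end{equation}
Fix $\kappa$ and $i$, and put $u_\nu(t)=\omega_t(z^\nu\ell^\kappa f_i)$. After division by the last factor in \eqref{egrowth2}, these functions satisfy \eqref{ewhitney} with $s=2\sigma$ and a constant independent of $\kappa$ and $i$. Indeed, if $t$ and $t'$ lie in polytopes that meet, they can be joined inside these polytopes by a broken line of length at most $C|t'-t|$. By \eqref{eschr} we have $du_\nu=\sum_vu_{\nu+e_v}dt_v$ along this line, so Taylor's formula applies. If the polytopes are disjoint, then $|t'-t|$ is bounded below, and we estimate term by term, using that $(|\nu|+l)!^s/l!$ increases with $l$.

Let $u^{\kappa,i}$ be the extension of the jet $(u_\nu)$ given by the Whitney theorem. For $t\in\I^{n-1}$ define a functional $\omega_t$ by $\omega_t(z^\nu\ell^\kappa f_i)=\partial^\nu u^{\kappa,i}(t)$. It agrees with the old one for $t\in Z$, obeys a bound of the form \eqref{egrowth2}, and satisfies $\partial_{t_v}\omega_t(f)=\omega_t(z_vf)$. As $\sigma<1$, the series $\sum_\mu\omega_t(\xi^\mu)x^\mu/\mu!$ converges with all derivatives, and it is the required extension.
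\ep

\bp[Proof of Theorem~\ref{tsharp}] If $\rho\le2$, then $P$ is integrable by Example~\ref{exhol}. The family $m_te^{-tP}$ has zero derivative, so $m_t=m_0e^{tP}$ and Theorem~\ref{tmain} applies.

Let $\rho>2$. Consider the set $\GG$ with associative operations $\times_t$, $t\in\I$, and an element $0$ absorbing for all of them, generated by symbols $[x]$, $x\in\CC^2$, subject to the relations
$$
a\times_0b=0\ \ \text{for all}\ \ a,b,\qquad [x]\times_1[y]=[y].
$$
A tree $T$ with labels $t$ and $x$ determines an expression $T(t,x)$ in the generators. For a function $\psi$ on $\GG$ put $\psi_T(t,x)=\psi(T(t,x))$. Call an expression reduced if none of the following replacements applies to any of its subexpressions:
\begin{gather*}
a\times_0b\to0,\qquad (a\times_tb)\times_tc\to a\times_t(b\times_tc),\\
[x]\times_1[y]\to[y],\qquad [x]\times_1([y]\times_1c)\to[y]\times_1c.
\end{gather*}
An expression $T(t,x)$ represents $0$ exactly when it contains $\times_0$. Every other element has a unique reduced expression. To obtain it, erase the brackets inside each maximal string of equal operations, delete in each $\times_1$-string every generator that is immediately followed by a generator, and bracket the strings to the right; the result does not change when a defining relation is applied. Order the trees by the number of leaves, then by the sum over the inner vertices of the number of leaves in the left branch, and break ties arbitrarily. Then each replacement produces $0$ or an earlier tree.

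\smallskip

We first construct a function $\chi$ on $\GG$ such that
$$
\chi(0)=0,\qquad\chi([x])=1,\qquad\chi(a\times_1b)=\chi(a)\chi(b),
$$
and all $\chi_T$ are admissible. By the description of reduced expressions, a function with the three displayed properties can be prescribed arbitrarily on the reduced expressions with at least two leaves and root label different from $1$, and it is then determined. We choose these values by induction on $T$.

Let $Z$ be the set of $t$ for which $T(t,x)$ is not reduced or has root label $1$. It is a finite union of polytopes: the face where the root label is $1$, and one polytope for each place in $T$ where a replacement can apply. Over each of them $\chi_T$ is already determined, and equals either zero, or $\chi_{T'}$, or $\chi_{T'}\chi_{T''}$, for earlier trees $T'$, $T''$. So it is smooth there and satisfies \eqref{egrowth}.

Let us check \eqref{eschr}. It is clear for zero and for a product. For the second replacement the polytope is $\{t_v=t_w\}$. If $\xi_a,\xi_b,\xi_c$ are the sums over the three branches involved, then for both trees
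$$
z_v+z_w=\theta_{12}\big(\det(\xi_a,\xi_b)+\det(\xi_a,\xi_c)+\det(\xi_b,\xi_c)\big),
$$
and the polynomials at the other vertices are unchanged. For the last two replacements, the labels of the vertices involved are constant on the polytope and $\chi_T$ does not depend on the deleted variable $x_i$. Setting $\xi_i=0$ turns the polynomials at the other vertices into those of $T'$.

Thus $\chi_T$ is admissible on $Z\times\CC^{2n}$. Its values for $t\notin Z$ are exactly the ones we are free to choose, and we take them from Lemma~\ref{lext}. This completes the construction of $\chi$.

\smallskip

Next we complete the linear span of $\GG$. By a weight we mean a function on finite sequences in $\CC^2$ of the form
$$
w(x_1,\dots,x_n)=c_n\exp\Big(c\sum_i|x_i|^{\rho'}\Big),\qquad c>0,\quad 1\le c_1\le c_2\le\cdots.
$$
By \eqref{egrowth} we have $|\chi_T|\le C_T\exp(C_T|x|^{1/(1-\sigma)})$, so there is a weight $w_1$ such that $|\chi_T|\le w_1$ for all $T$. Choose weights $w_2,w_3,\dots$ such that
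$$
w_k(x,x')\le w_{k+1}(x)w_{k+1}(x'),\qquad w_k(x_1+y,\dots,x_n+y)\le e^{|y|^\rho}w_{k+1}(x).
$$
This is possible because $c_{n+n'}\le c_{2n}c_{2n'}$ and because $Cn|y|^{\rho'}-|y|^\rho$ is bounded above in $y$ for each $C$ and $n$. Let $\mathcal Y_k$ be the set of functions $\psi$ on $\GG$ with $\psi(0)=0$ such that all $\psi_T$ are smooth, entire in $x$, satisfy \eqref{eschr} and are bounded in modulus by $w_k$. Let $\A$ be the Hausdorff completion of the span of $\GG$ with respect to the seminorms
$$
\|a\|_k=\sup_{\psi\in\mathcal Y_k}|\psi(a)|.
$$

Let $\psi\in\mathcal Y_k$. For $b=T'(t',x')$, the function $\psi(\,\cdot\times_tb)$ lies in $w_{k+1}(x')\mathcal Y_{k+1}$. Hence for every $a$ in the span of $\GG$ the function $\psi(a\times_t\cdot\,)$ lies in $\|a\|_{k+1}\mathcal Y_{k+1}$. Similarly, if $\alpha_y$ is the automorphism $[x]\mapsto[x+y]$ of $\GG$, then $\psi\circ\alpha_y\in e^{|y|^\rho}\mathcal Y_{k+1}$. It follows that
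$$
\|a\times_tb\|_k\le\|a\|_{k+1}\|b\|_{k+1},\qquad\|\alpha_y(a)\|_k\le e^{|y|^\rho}\|a\|_{k+1}.
$$
We thus get an action $\alpha$ on $\A$ and an equicontinuous family of invariant associative products $m_t$. The functions $y\mapsto\psi(\alpha_y(a))$ are entire and locally bounded uniformly in $\psi\in\mathcal Y_k$. By the Cauchy estimates the action is therefore holomorphic, with continuous generators, and it has order at most $\rho$.

Equation \eqref{eschr} at the root gives
$$
\psi(m_t\zeta)-\psi(m_s\zeta)=\int_s^t\psi(m_uP\zeta)\,du
$$
for $\psi\in\mathcal Y_k$ and $\zeta=a\otimes b$ with $a,b\in\GG$, and then by continuity for all $\zeta\in\A\otimes\A$. So $t\mapsto m_t\zeta$ is Lipschitz for every $\zeta$ and every seminorm, and the same identity holds without $\psi$. Hence $(m_t)_t$ is smooth and $\dot m_t=m_tP$.

Finally, $m_0=0$, so the identity of $(\A,m_0)$ is smoothly homotopic to zero and $HP^*(\A,m_0)=0$. On the other hand, $\chi\in\mathcal Y_1$ is a continuous character of $(\A,m_1)$ that takes the value $1$ on the idempotents $[x]$, so its class in $HP^0(\A,m_1)$ is nonzero.
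\ep

Restricting the action to $\R^d$, we see that for general smooth actions the existence of the deformed products does not by itself guarantee invariance. One case remains open. For a smooth, not necessarily holomorphic, action of $\R^d$ whose growth is faster than polynomial but at most Gaussian, we do not know whether periodic cyclic cohomology is constant along Moyal families when $P$ fails to be integrable.

\bigskip

\begin{thebibliography}{99}

\bibitem{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 493--527.

\bibitem{Br} J. Bruna, \emph{An extension theorem of Whitney type for non-quasi-analytic classes of functions}, J. London Math. Soc. (2) \textbf{22} (1980), 495--505.

\bibitem{CTY} S. Chakraborty, X. Tang and Y.-J. Yao, \emph{Smooth Connes--Thom isomorphism, cyclic homology, and equivariant quantisation}, arXiv:1907.09051.

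\bibitem{CY} S. Chakraborty and M. Yamashita, \emph{Tracing cyclic homology pairings under twisting of graded algebras}, arXiv:1709.03337.

\bibitem{CC} J. Chaumat and A.-M. Chollet, \emph{Surjectivit\'e de l'application restriction \`a un compact dans des classes de fonctions ultradiff\'erentiables}, Math. Ann. \textbf{298} (1994), 7--40.

\bibitem{C} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem{ENN} G. A. Elliott, T. Natsume and R. Nest, \emph{Cyclic cohomology for one-parameter smooth crossed products}, Acta Math. \textbf{160} (1988), 285--305.

\bibitem{EHW} C. Esposito, M. Heins and S. Waldmann, \emph{Convergent twist deformations}, arXiv:2602.16593.

\bibitem{Ge} E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Israel Math. Conf. Proc. \textbf{7} (1993), 65--78.

\bibitem{GJ} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993), 161--174.

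\bibitem{Kn} H. Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{LW} G. Lechner and S. Waldmann, \emph{Strict deformation quantization of locally convex algebras and modules}, arXiv:1109.5950.

\bibitem{N} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, arXiv:1307.2016.

\bibitem{Nest} R. Nest, \emph{Cyclic cohomology of non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 1046--1057.

\bibitem{OMMY} H. Omori, Y. Maeda, N. Miyazaki and A. Yoshioka, \emph{Deformation quantization of Fr\'echet-Poisson algebras: convergence of the Moyal product}, in: Conf\'erence Mosh\'e Flato 1999, Vol.~II, Kluwer, 2000, 233--245.

\bibitem{Ri} M. A. Rieffel, \emph{Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{Yam} M. Yamashita, \emph{Monodromy of the Gauss-Manin connection for deformation by group cocycles}, arXiv:1207.6687.

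\bibitem{Yas1} A. Yashinski, \emph{The Gauss-Manin connection and noncommutative tori}, arXiv:1210.4531.

\bibitem{Yas2} A. Yashinski, \emph{Smooth deformations and the Gauss-Manin connection}, arXiv:1410.0715.

\end{thebibliography}

\end{document}
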